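\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\CR{{\mathcal R}}
\def\E{{\mathcal E}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Hessenberg varieties and centralizers]{Hessenberg varieties, ideal arrangements, and centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

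\begin{abstract}
Abe, Horiguchi, Masuda, Murai, and Sato described the cohomology ring of a regular nilpotent Hessenberg variety, and the Weyl group invariants in that of a regular semisimple one, by the logarithmic derivations of an ideal arrangement. We give a short proof of both descriptions, for every Lie type and every lower ideal. It rests on one linear equation in a quotient of the Borel subalgebra, depending on a parameter $t$. At $t=0$ its solutions give a basis of the logarithmic derivations, which reproves the freeness of ideal arrangements. At $t=1$ they give equations which bound the number of cells of the regular nilpotent Hessenberg variety. No earlier result on Hessenberg varieties or ideal arrangements is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Hessenberg varieties are closed subvarieties of a flag variety, and ideal arrangements are subarrangements of a Weyl arrangement. Abe, Horiguchi, Masuda, Murai, and Sato \cite{AHMMS} discovered that the algebra of the latter computes the cohomology of the former. This paper gives a simpler proof of their result. Cohomology has real coefficients throughout.

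The model is the flag variety itself. Fix a connected semisimple complex algebraic group $G$ of rank $n$ and a maximal torus $T$ inside a Borel subgroup $B$. Write $W$ for the Weyl group, $\Phi^+$ for the set of positive roots, and $\hat T$ for the character group of $T$. Put $\ft^*=\hat T\otimes\R$ and $\CR=\Sym(\ft^*)$. Sending $\lambda\in\hat T$ to the Euler class of $L_\lambda=G\times_B\C_\lambda$ defines a degree-doubling ring homomorphism
\[
\varphi\colon\CR\to H^*(G/B).
\]
Borel \cite{Bo} showed that it identifies $H^*(G/B)$ with the coinvariant algebra of $W$.

Now let $I\subset\Phi^+$ be a \textbf{lower ideal}, that is, a downward closed subset of the root poset. It determines the \textbf{ideal arrangement} $\A_I=\{\ker\alpha\mid\alpha\in I\}$ in $\ft$, with module of logarithmic derivations $D(\A_I)$. Given a non-degenerate $W$-invariant quadratic form $Q$ on $\ft$, one obtains an ideal
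\[
\fa(I)=\{\theta(Q)\mid\theta\in D(\A_I)\}\subset\CR.
\]
The lower ideal also determines the $B$-submodule $H=\fb\oplus\bigoplus_{\alpha\in I}\fg_{-\alpha}$ of the Lie algebra $\fg$ of $G$, and for each $X\in\fg$ the \textbf{Hessenberg variety}
\[
\Hess(X,I)=\{gB\in G/B\mid\Ad(g^{-1})X\in H\}.
\]

We start with a regular nilpotent element $N$. Let $\varphi_I$ be $\varphi$ followed by restriction to $\Hess(N,I)$.

\begin{theorem}[{\cite[Theorem 1.1]{AHMMS}}]\label{nil}
For every lower ideal $I$, the homomorphism $\varphi_I$ is onto and $\ker\varphi_I=\fa(I)$. Thus
\[
\CR/\fa(I)\cong H^*(\Hess(N,I)).
\]
\end{theorem}

A consequence is the following statement, announced by Peterson (see \cite[Theorem 3]{BrCa}) and proved in \cite{AHMMS}. Here $\hgt$ denotes the height of a root.

\begin{cor}\label{peterson}
The ring $H^*(\Hess(N,I))$ is a quotient of $H^*(G/B)$ under restriction. It is a complete intersection, it satisfies Poincar\'e duality, and
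\[
\sum_k\dim H^{2k}(\Hess(N,I))\,q^k=\prod_{\alpha\in I}\frac{1-q^{\hgt(\alpha)+1}}{1-q^{\hgt(\alpha)}}.
\]
\end{cor}

For a regular semisimple element $S$, the ring $H^*(\Hess(S,I))$ carries Tymoczko's dot action of $W$ (\cite{Ty}, see \S\ref{sec:ss}). Let $\psi_I$ be $\varphi$ followed by restriction to $\Hess(S,I)$.

\begin{theorem}[{\cite[Theorem 1.4]{AHMMS}}]\label{ss}
For every lower ideal $I$, we have $\psi_I(\CR)=H^*(\Hess(S,I))^W$ and $\ker\psi_I=\fa(I)$. Thus
\[
\CR/\fa(I)\cong H^*(\Hess(S,I))^W.
\]
\end{theorem}

The proof of Theorem \ref{nil} in \cite{AHMMS} starts from the freeness of $\A_I$, due to Abe, Barakat, Cuntz, Hoge, and Terao \cite{ABCHT}. It matches the total dimensions of the two rings through Terao's factorization theorem, Zaslavsky's chamber count, a bijection of Sommers and Tymoczko \cite{ST}, and Precup's affine paving \cite{Pr1}. It then compares Hilbert series, using circle-equivariant cohomology, Borel's theorem, and Precup's palindromicity theorem \cite{Pr2}. A second route is provided by B\u{a}libanu and Crooks \cite{BaCr}, following Brosnan and Chow \cite{BrCh}. They identify $H^*(\Hess(N,I))$ with $H^*(\Hess(S,I))^W$ by the local invariant cycle theorem and palindromicity. Theorem \ref{ss}, and with it \cite{ABCHT}, is then still needed to reach $\fa(I)$.

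The proof below uses none of these results. Besides standard Lie theory and topology, it needs only the three textbook facts in \S\ref{sec:prelim}. Theorem \ref{nil} follows from a cycle of inequalities
\begin{equation}\label{cycle}
\dim\CR/\fa(I)\le\dim\varphi_I(\CR)\le\dim H^*(\Hess(N,I))\le|Z_I|\le\dim\CR/\fa(I),
\end{equation}
where $Z_I$ is a finite subset of $\ft$ indexing the Schubert cells that meet $\Hess(N,I)$.

The new ingredient is the equation
\[
[N+x,\xi]+t\xi\in\ft\qquad(x\in\ft)
\]
for $\xi$ in the quotient of $\fb$ by the root spaces outside $I$. A finite geometric series gives $n$ solutions depending polynomially on $x$. For $t=0$ they centralize $N+x$, and their $\ft$-components form a basis of $D(\A_I)$. For $t=1$ they deform the resulting generators of $\fa(I)$ into polynomials vanishing on $Z_I$, which is the reason for the last inequality in \eqref{cycle}.

This construction has several precedents. For $I=\Phi^+$, the relations between heights, exponents, and centralizers of regular elements are due to Kostant \cite{Ko1,Ko2}. Bases of $D(\A_I)$ were built by recursion on the height in \cite{ABCHT,AHMMS} and by Enokizono, Horiguchi, Nagaoka, and Tsuchiya \cite{EHNT}, who found the coefficients in types $E$ and $F$ by computer. Polynomials vanishing on $Z_I$, viewed as relations in circle-equivariant cohomology, were used for Peterson varieties in \cite{HHM} and in type $A$ in \cite{AHHM}. The other steps adapt known arguments, which are credited where they appear.

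We collect general facts in \S\ref{sec:prelim} and fix notation in \S\ref{sec:setting}. In \S\ref{sec:free} we solve the equation above and obtain a basis of $D(\A_I)$. In \S\ref{sec:ideal} we describe $\fa(I)$ by a linear functional. We prove the inequalities \eqref{cycle} in \S\ref{sec:nil} and deduce Theorem \ref{nil} in \S\ref{sec:proofnil}. The dot action is constructed in \S\ref{sec:ss}, and Theorem \ref{ss} is proved in \S\ref{sec:proofss}.

\section{Preliminaries}\label{sec:prelim}

This section states the three general results that we quote. Let $V$ be a real vector space of dimension $n$ and $R=\Sym(V^*)$.

\subsection{Hyperplane arrangements}
For a vector space $V'$, we view $\xi\in R\otimes V'$ as a polynomial map $V\to V'$ and write $\xi|_y$ for its value at $y$. An element $\theta\in R\otimes V$ is thus a vector field, and it acts on $R$ as a derivation. For a finite set $\A$ of linear hyperplanes, $D(\A)$ consists of those $\theta$ such that $\alpha$ divides $\theta(\alpha)$ whenever $\ker\alpha\in\A$. Equivalently, $\theta$ is tangent to every hyperplane of $\A$. The degree of $\theta$ means its degree as a polynomial map.

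\begin{theorem}[Saito's criterion \cite{Sa,OT}]\label{saito}
If $\theta_1,\dots,\theta_n\in D(\A)$ are homogeneous and linearly independent over $R$, and their degrees add up to $|\A|$, then they are a basis of $D(\A)$.
\end{theorem}

\subsection{Complete intersections}

\begin{theorem}[see \cite{BH}]\label{ci}
Let $f_1,\dots,f_n\in R$ be homogeneous of positive degrees $d_1+1,\dots,d_n+1$, and suppose that $C=R/(f_1,\dots,f_n)$ is finite dimensional. Then $C$ is a complete intersection with Hilbert series $\prod_i(1+q+\dots+q^{d_i})$. With $r=\sum_id_i$, multiplication $C_k\times C_{r-k}\to C_r\cong\R$ is a non-degenerate pairing for all $k$.
\end{theorem}

\subsection{Equivariant cohomology}
We identify $H^*(BT)$ with $\CR$ by matching $\lambda\in\hat T$ with the equivariant Euler class $e^T(\C_\lambda)$. Let $\CR_+$ be the ideal of polynomials without constant term.

\begin{theorem}[\cite{BB,AB}]\label{loc}
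Let $T$ act with finitely many fixed points on a smooth projective variety $Y$ of pure dimension, possibly disconnected.
\begin{enumerate}
\item The natural map $H_T^*(Y)\to H^*(Y)$, $c\mapsto\bar c$, is onto with kernel $\CR_+H_T^*(Y)$.
\item The restriction $H_T^*(Y)\to\bigoplus_{p\in Y^T}\CR$, $c\mapsto(c_p)_p$, is injective.
\item The sum $\sum_pc_p/e^T(T_pY)$ is a polynomial with constant term $\int_Y\bar c$.
\end{enumerate}
\end{theorem}

\section{Setting}\label{sec:setting}

From now on a lower ideal $I$ is fixed, and $I^c=\Phi^+\setminus I$. For $J\subset\Phi^+$ we put $P_J=\prod_{\alpha\in J}(-\alpha)$. We write $P=P_{\Phi^+}=P_IP_{I^c}$, so that $wP=\sgn(w)P$ for $w\in W$.

\subsection{The grading by height}
We identify $\ft$ with the real span of the coroots, so that $\ft_\C$ is the Lie algebra of $T$. Let $U$ and $U^-$ be the unipotent radicals of $B$ and of the opposite Borel subgroup, with Lie algebras $\fu$ and $\fu^-$. Choose root vectors $E_\alpha$ with real structure constants and $[E_\alpha,E_{-\alpha}]=\alpha^\vee$. The Killing form $(\ ,\ )$ restricts to a $W$-invariant inner product on $\ft$. The orthogonal complement of $H$ is
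\[
H^\perp=\bigoplus_{\alpha\in I^c}\fg_\alpha,
\]
which is an ideal of $\fb$ because $I$ is a lower ideal.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots. Conjugating $X$ translates $\Hess(X,I)$ by an element of the connected group $G$, which acts trivially on $H^*(G/B)$. We may therefore take
\[
N=E_{\alpha_1}+\dots+E_{\alpha_n}\qquad\text{and}\qquad S\in\ft_\C.
\]
Define $h\in\ft$ by $\alpha_i(h)=1$ for all $i$. The $j$-eigenspace $\fg(j)$ of $\ad h$ is the part of $\fg$ of \textbf{height} $j$. If $2h=\sum c_i\alpha_i^\vee$, then $(N,2h,\sum c_iE_{-\alpha_i})$ is an $\mathfrak{sl}_2$-triple. Hence
\begin{equation}\label{onto}
[N,\fg(j)]=\fg(j+1)\qquad(j\ge0).
\end{equation}

\subsection{Classes on the flag variety}\label{sec:flag}
The $T$-fixed points of $G/B$ are the points $wB$ for $w\in W$, and $T$ acts on the fiber of $L_\lambda$ at $wB$ by $w\lambda$. Consequently, for each $f\in\CR$, the class $\varphi(f)$ has an equivariant lift whose restriction to the fixed points is $(wf)_{w\in W}$. The tangent space at $wB$ has equivariant Euler class $wP$.

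Let $\E=G\times_B(\fg/H)$. Then $\Hess(X,I)$ is the zero set of the section
\[
s_X\colon G/B\to\E,\qquad gB\mapsto[g,\Ad(g^{-1})X+H].
\]
The bundle $\E$ has a filtration with quotients $L_{-\alpha}$ for $\alpha\in I^c$, so $e(\E)=\varphi(P_{I^c})$.

\section{Ideal arrangements and centralizers}\label{sec:free}

In this section we solve the linear equation from the Introduction and use its solutions to construct a basis of $D(\A_I)$.

Inside $\fb/H^\perp$, consider the real Lie algebra
\[
\fb_I=\ft\oplus\fu_I,\qquad\fu_I=\bigoplus_{\alpha\in I}\R E_\alpha.
\]
It is graded by height, and $[\fb_I,\fb_I]\subset\fu_I$. We keep the letter $N$ for the image of $N$ in $\fb_I$. By \eqref{onto}, the map $\ad N\colon\fb_I\to\fu_I$ is onto. Choose a linear right inverse $\sigma\colon\fu_I\to\fb_I$ which lowers height by one. Then
\begin{equation}\label{split}
\fb_I=\ker(\ad N)\oplus\sigma(\fu_I).
\end{equation}
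The kernel has dimension $n$. Choose a homogeneous basis $z_1,\dots,z_n$ of it, with heights $d_1,\dots,d_n$. If $m_j$ is the dimension of the height $j$ part of $\fb_I$, then exactly $m_j-m_{j+1}$ of the $d_i$ equal $j$. Therefore
\begin{equation}\label{heights}
|\{i\mid d_i\ge j\}|=m_j\qquad\text{and}\qquad\sum_id_i=\sum_{j\ge1}m_j=|I|.
\end{equation}

Extend the bracket and $\sigma$ linearly over $\CR$. Let $x\in\CR\otimes\ft$ be the identity map of $\ft$, so that $[x,E_\alpha]=\alpha E_\alpha$ and $[x,\ft]=0$. For $t\in\{0,1\}$, the operator
\[
M_t=-\sigma\circ(\ad x+t)\colon\CR\otimes\fu_I\to\CR\otimes\fb_I
\]
lowers height by one. We define
\[
\xi_i^t=\sum_{k=0}^{d_i}M_t^kz_i\in\CR\otimes\fb_I,\qquad\theta_i^t=M_t^{d_i}z_i\in\CR\otimes\ft.
\]
Thus $\theta_i^t$ is the $\ft$-component of $\xi_i^t$. We have $[N,z_i]=0$ and $[N,M_tv]=-(\ad x+t)v$. Applying $\ad N+\ad x+t$ to $\xi_i^t$ therefore gives a telescoping sum, of which only $(\ad x+t)\theta_i^t$ survives. That is,
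\begin{equation}\label{key}
[N+x,\xi_i^t]+t\xi_i^t=t\theta_i^t.
\end{equation}
We abbreviate $\xi_i^0$ and $\theta_i^0$ to $\xi_i$ and $\theta_i$. The vector field $\theta_i$ is homogeneous of degree $d_i$, and $\theta_i^1$ differs from it by terms of lower degree.

The next proposition, together with \eqref{heights}, recovers the main theorem of \cite{ABCHT}.

\begin{prop}\label{basis}
The vector fields $\theta_1,\dots,\theta_n$ are an $\CR$-basis of $D(\A_I)$.
\end{prop}

\begin{proof}
Let $\delta=\ad(N+x)$. It is an $\CR$-linear derivation of the Lie algebra $\CR\otimes\fb_I$, and $\delta\xi_i=0$ by \eqref{key}. We use two properties of $\delta$.
\begin{enumerate}
\item[(a)] The image of $\delta$ contains $\CR\otimes\fu_I$. This follows by induction on height from $v=\delta(\sigma v)-[x,\sigma v]$. Indeed, if $v$ has height $j$, then the last term has height $j-1$, and it vanishes when $j=1$.
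\item[(b)] If $0\ne\zeta\in\CR\otimes\fu_I$ has component of lowest height $\sum f_\beta E_\beta$, then $\delta\zeta$ is nonzero with component of lowest height $\sum\beta f_\beta E_\beta$. This holds because $\ad N$ raises height.
\end{enumerate}

We first show that $\theta_i\in D(\A_I)$. Let $\alpha\in I$, and write $E_\alpha=\delta\eta$ by (a). Then
\[
\delta[\xi_i,\eta]=[\xi_i,E_\alpha]=\theta_i(\alpha)E_\alpha+(\text{terms of greater height}).
\]
If $\theta_i(\alpha)\ne0$, then (b) applied to $\zeta=[\xi_i,\eta]\in\CR\otimes\fu_I$ shows that $\alpha$ divides $\theta_i(\alpha)$.

Next suppose that $\sum f_i\theta_i=0$ with $f_i\in\CR$. Then $\sum f_i\xi_i$ lies in $\CR\otimes\fu_I$ and is killed by $\delta$, so it is zero by (b). Its projection to the first summand of \eqref{split} is $\sum f_iz_i$, so every $f_i$ is zero. Since $\sum d_i=|I|$, Theorem \ref{saito} completes the proof.
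\end{proof}

\begin{example}
Let $\varpi_i^\vee$ be the fundamental coweights. If $I$ is the set of simple roots, then $\sigma E_{\alpha_i}=-\varpi_i^\vee$, and $z_i=E_{\alpha_i}$ gives $\theta_i^t=(\alpha_i+t)\varpi_i^\vee$. If $I=\Phi^+$ in type $A_2$, take $z_1=N$, $z_2=[E_{\alpha_1},E_{\alpha_2}]$, and $\sigma z_2=E_{\alpha_2}$. Then
\[
\theta_1^t=x+th,\qquad\theta_2^t=-(\alpha_1+\alpha_2+t)(\alpha_2+t)\varpi_2^\vee.
\]
\end{example}

\section{The ideal $\fa(I)$ and Poincar\'e duality}\label{sec:ideal}

Here we show that $\fa(I)$ is the radical of an explicit bilinear form on $\CR$. For $f\in\CR$, consider
\begin{equation}\label{sum}
\sum_{w\in W}w\Big(\frac f{P_I}\Big)=\frac1P\sum_{w\in W}\sgn(w)\,w(fP_{I^c}).
\end{equation}
The alternating sum on the right vanishes on every root hyperplane, so \eqref{sum} is a polynomial. Let $\tau_I(f)$ be its constant term. The functional $\tau_I$ vanishes in all degrees other than $|I|$, and $\tau_I(P_I)=|W|\ne0$. By Theorem \ref{loc}(3) and \S\ref{sec:flag},
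\begin{equation}\label{integral}
\tau_I(f)=\int_{G/B}\varphi(f)\,e(\E).
\end{equation}

The following is a version of the colon ideal formula in \cite[\S4]{AHMMS}. The first paragraph of its proof follows that paper.

\begin{prop}\label{duality}
The ring $\CR/\fa(I)$ is a complete intersection with Hilbert series $\prod_i(1+q+\dots+q^{d_i})$, and
\[
\fa(I)=\{f\in\CR\mid\tau_I(fg)=0\text{ for all }g\in\CR\}.
\]
In particular, $\fa(I)$ does not depend on $Q$.
\end{prop}

\begin{proof}
Let $f\in\CR^W$ be homogeneous of positive degree, and let $\nabla f$ be its gradient with respect to $Q$. At a point of $\ker\alpha$ the gradient is fixed by the reflection $s_\alpha$, so it lies in $\ker\alpha$. Thus $\nabla f\in D(\A_I)$, and Euler's identity $(\nabla f)(Q)=2(\deg f)f$ gives $f\in\fa(I)$. Every $\lambda\in\ft^*$ is a root of the monic polynomial $\prod_w(Z-w\lambda)$, whose other coefficients are homogeneous invariants of positive degree. Hence $\lambda^{|W|}\in\fa(I)$, and $\CR/\fa(I)$ is finite dimensional. By Proposition \ref{basis}, the ideal $\fa(I)$ is generated by the $n$ polynomials $\theta_i(Q)$, of degrees $d_i+1$. So Theorem \ref{ci} applies, with $r=|I|$.

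It now suffices to show that $\tau_I$ vanishes on $\fa(I)$. For then $\tau_I$ induces a nonzero functional on the top degree of $\CR/\fa(I)$, and the formula is the non-degeneracy in Theorem \ref{ci}.

Let $\theta\in D(\A_I)$. The group $W$ acts on vector fields and preserves $D(\A_{\Phi^+})$. Since $P_{I^c}\theta\in D(\A_{\Phi^+})$, we have
\[
\eta=\sum_{w\in W}\sgn(w)\,w(P_{I^c}\theta)\in D(\A_{\Phi^+}).
\]
For any $\alpha\in\Phi^+$ and $y\in\ker\alpha$, both $y$ and $\eta|_y$ are therefore fixed by $s_\alpha$. As $s_\alpha\eta=-\eta$, this forces $\eta|_y=0$. Hence $\eta/P$ is a polynomial vector field. Because $Q$ is invariant, the sum \eqref{sum} for $f=\theta(Q)$ equals $(\eta/P)(Q)$. This has no constant term, since $dQ$ vanishes at the origin.
\end{proof}

From now on we take $Q=\frac12(x,x)$, so that $\fa(I)$ is generated by the polynomials $(\theta_i,x)$.

\section{Regular nilpotent Hessenberg varieties}\label{sec:nil}

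We now prove the three nontrivial inequalities of \eqref{cycle}, one in each subsection. The finite set which occurs there is
\[
Z_I=\{y\in Wh\mid\alpha(y)\ne-1\text{ for all }\alpha\in I^c\}.
\]

\subsection{The Euler class}
The class $e(\E)$ was identified with the class of a regular Hessenberg variety in \cite{AT,AFZ}. We need only that it is supported on the zero set of $s_N$.

\begin{lemma}\label{kernel}
We have $\ker\varphi_I\subset\fa(I)$.
\end{lemma}

\begin{proof}
Suppose that $\varphi_I(f)=0$. The closed subvariety $\Hess(N,I)$ is a deformation retract of an open neighborhood in $G/B$, and $\varphi(f)$ restricts to zero on that neighborhood. The class $e(\E)$ restricts to zero on the complement of $\Hess(N,I)$, where $s_N$ has no zeros. These two open sets cover $G/B$, so $\varphi(f)e(\E)=0$ by the relative cup product. Now \eqref{integral} gives $\tau_I(fg)=0$ for all $g\in\CR$, and $f\in\fa(I)$ by Proposition \ref{duality}.
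\end{proof}

\subsection{Schubert cells}
The next lemma is a weak form of Precup's paving theorem \cite{Pr1}. Its use of an orbit map goes back to De Concini, Lusztig, and Procesi \cite{dCLP}.

\begin{lemma}\label{cells}
We have $\dim H^*(\Hess(N,I))\le|Z_I|$.
\end{lemma}

\begin{proof}
Put $\fu_2=\bigoplus_{j\ge2}\fg(j)$. The group $U$ acts on the affine space $N+\fu_2$. For each $N'$ in this space, \eqref{onto} and descending induction on height give $[N',\fu]=\fu_2$. So every orbit is open, and the action is transitive. For $w\in W$, the two orbit maps
\[
\pi\colon U\to N+\fu_2,\quad u\mapsto\Ad(u^{-1})N,\qquad\quad p\colon U\to BwB/B,\quad u\mapsto uwB
\]
are thus holomorphic fiber bundles. Their fibers are cosets of unipotent algebraic groups, hence contractible. Let $C_w=\Hess(N,I)\cap BwB/B$. By definition,
\[
p^{-1}(C_w)=\pi^{-1}(K_w),\qquad\text{where }K_w=(N+\fu_2)\cap\Ad(w)H.
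\]

The space $\Ad(w)H$ is a sum of $\ft_\C$ and root spaces. So $K_w$ is nonempty exactly when no $w^{-1}\alpha_i$ lies in $-I^c$. The roots $w^{-1}\alpha_i$ are precisely the roots taking the value $1$ at $w^{-1}h$. Hence the condition says that $w^{-1}h\in Z_I$, and as $h$ is regular it holds for $|Z_I|$ elements $w$.

For such $w$, the set $K_w$ is an affine space. Passing through the bundles $\pi$ and $p$, we see that $\pi^{-1}(K_w)$, and then $C_w$, is a contractible complex manifold. Poincar\'e duality gives $\dim H_c^*(C_w)=1$. Adding the sets $C_w$ one at a time, in order of increasing length of $w$, filters the compact variety $\Hess(N,I)$ by closed subvarieties. The long exact sequences in compactly supported cohomology now give the bound.
\end{proof}

\subsection{Equations for $Z_I$}
Here we use \eqref{key} with $t=1$. Define
\[
F_i=(\theta_i^1,\,x-h)\in\CR\qquad(1\le i\le n).
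\]
Then $F_i$ is the generator $(\theta_i,x)$ of $\fa(I)$ plus terms of lower degree.

\begin{lemma}\label{vanish}
Each $F_i$ vanishes on $Z_I$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a simple root and $y\in\ft$. From $[E_{-\alpha},N]=-\alpha^\vee$ and $[E_{-\alpha},y]=\alpha(y)E_{-\alpha}$ we get
\[
\exp(c\ad E_{-\alpha})(N+y)=N+y-c\alpha^\vee+c(\alpha(y)-c)E_{-\alpha}.
\]
For $c=\alpha(y)$ the right side is $N+s_\alpha y$. Hence the elements $N+wh$ for $w\in W$ are all conjugate under $U^-$, a fact due to Kostant \cite{Ko3}.

Now let $y\in Z_I$. Choose $g\in U^-$ with $\Ad(g)(N+h)=N+y$, and put $L=\Ad(g)N$. Since $[N+h,N]=N$ and $\Ad(g)h\in h+\fu^-$, we have
\begin{equation}\label{eigen}
[N+y,L]=L,\qquad L\in N+(y-h)+\fu^-.
\end{equation}
The operator $\ad(N+y)$ is triangular on $\fg/H$, with eigenvalues $-\alpha(y)$ for $\alpha\in I^c$. None of these equals $1$, because $y\in Z_I$. Therefore $L\in H$.

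Let $\xi\in\fb$ be a lift of $\xi_i^1|_y$, and let $\theta=\theta_i^1|_y\in\ft$. By \eqref{key}, we have $\theta\equiv[N+y,\xi]+\xi$ modulo $H^\perp$. We pair this congruence with $L\in H$. Using \eqref{eigen} and the invariance of the Killing form, we obtain
\[
F_i(y)=(\theta,y-h)=(\theta,L)=([N+y,\xi]+\xi,\,L)=(\xi,\,L-[N+y,L])=0.\qedhere
\]
\end{proof}

\begin{cor}\label{count}
We have $|Z_I|\le\dim\CR/\fa(I)$.
\end{cor}

\begin{proof}
Let $V$ be a graded complement of $\fa(I)$ in $\CR$. A homogeneous $f\in\CR$ can be written as $v+\sum g_i\cdot(\theta_i,x)$, with $v\in V$ and all terms homogeneous of the same degree as $f$. Then $f-v-\sum g_iF_i$ has lower degree. By induction, $\CR=V+\sum\CR F_i$. Every real function on the finite set $Z_I$ is the restriction of a polynomial, and so by Lemma \ref{vanish} it is the restriction of an element of $V$.
\end{proof}

\section{Proof of Theorem \ref{nil}}\label{sec:proofnil}

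\begin{proof}[Proof of Theorem \ref{nil}]
Lemma \ref{kernel}, Lemma \ref{cells}, and Corollary \ref{count} give
\[
\dim\CR/\fa(I)\le\dim\CR/\ker\varphi_I\le\dim H^*(\Hess(N,I))\le|Z_I|\le\dim\CR/\fa(I).
\]
All these numbers are therefore equal and finite. Equality in the first place turns the inclusion $\ker\varphi_I\subset\fa(I)$ into an equality. Equality in the second place says that $\varphi_I$ is onto.
\end{proof}

\begin{proof}[Proof of Corollary \ref{peterson}]
The surjection $\varphi_I$ factors through $H^*(G/B)$. The assertions on the ring structure follow from Proposition \ref{duality} and Theorem \ref{ci}. Finally, \eqref{heights} gives
\[
\prod_{i=1}^n(1+q+\dots+q^{d_i})=\prod_{i=1}^n\prod_{j=1}^{d_i}\frac{1-q^{j+1}}{1-q^j}=\prod_{\alpha\in I}\frac{1-q^{\hgt(\alpha)+1}}{1-q^{\hgt(\alpha)}}.\qedhere
\]
\end{proof}

\section{Regular semisimple Hessenberg varieties}\label{sec:ss}

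For a regular element $S\in\ft_\C$, write $Y_S=\Hess(S,I)$. This section proves the two known facts that are needed to define the dot action on $H^*(Y_S)$. The first is due to De Mari, Procesi, and Shayman \cite{dMPS}.

\begin{lemma}\label{smooth}
The section $s_S$ is transverse to the zero section, so $Y_S$ is smooth of pure dimension $|I|$. It is $T$-stable, it contains every point $wB$, and $e^T(T_{wB}Y_S)=wP_I$.
\end{lemma}

\begin{proof}
The section $s_S$ is $T$-equivariant. In the chart $v\mapsto w\exp(v)B$, where $v\in\fu^-$, it is given by $v\mapsto\Ad(\exp(-v))(w^{-1}S)+H$. This map vanishes at $0$ and has derivative $v\mapsto[w^{-1}S,v]+H$ there. Since $S$ is regular, the derivative is onto with kernel $\bigoplus_{\alpha\in I}\fg_{-\alpha}$. This proves transversality at $wB$ and gives the tangent weights $-w\alpha$ for $\alpha\in I$. The zeros at which transversality fails form a closed $T$-stable subset of $G/B$ without fixed points. It is empty by Borel's fixed point theorem.
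\end{proof}

By Theorem \ref{loc}(2), we may regard $H_T^*(Y_S)$ as a subring $\Lambda_S$ of $\bigoplus_{w\in W}\CR$. The group $W$ acts on this direct sum by the ring automorphisms
\begin{equation}\label{dot}
(u\cdot c)_w=u(c_{u^{-1}w})\qquad(u,w\in W).
\end{equation}
We prove the second fact by varying $S$, as in \cite{BrCh,BaCr}.

\begin{lemma}
The action \eqref{dot} preserves $\Lambda_S$.
\end{lemma}

\begin{proof}
Translation by a representative of $u$ maps $Y_S$ onto $Y_{uS}$. It sends $wB$ to $uwB$ and twists the $T$-action by $u$. Hence $u\cdot\Lambda_S=\Lambda_{uS}$.

It remains to see that $\Lambda_S$ does not depend on $S$. By Lemma \ref{smooth}, the varieties $Y_S$ are the fibers of a proper submersion over the set of regular elements of $\ft_\C$, which is connected. Give the total space a Riemannian metric invariant under the maximal compact subgroup of $T$. Horizontal transport along a smooth path from $S$ to $S'$ is then a diffeomorphism $Y_S\to Y_{S'}$, equivariant for this subgroup. The fixed points are isolated, so by continuity it sends each $wB$ to itself. Thus $\Lambda_S=\Lambda_{S'}$.
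\end{proof}

The action also preserves $\CR_+\Lambda_S$, so it descends to $H^*(Y_S)$ by Theorem \ref{loc}(1). This is the \textbf{dot action}.

\section{Proof of Theorem \ref{ss}}\label{sec:proofss}

We find the invariants, and check that integration is invariant, as in \cite[\S8]{AHMMS}. Proposition \ref{duality} then identifies the kernel directly.

\begin{proof}[Proof of Theorem \ref{ss}]
The tuples fixed by \eqref{dot} are exactly those of the form $(wf)_w$ with $f\in\CR$. By \S\ref{sec:flag}, such a tuple lies in $\Lambda_S$ and maps to $\psi_I(f)$ in $H^*(Y_S)$. Averaging over $W$ shows that the surjection $\Lambda_S\to H^*(Y_S)$ remains onto on invariants. Hence $\psi_I(\CR)=H^*(Y_S)^W$.

For $c\in\Lambda_S$, Theorem \ref{loc}(3) and Lemma \ref{smooth} show that $\int_{Y_S}\bar c$ is the constant term of $\sum_wc_w/(wP_I)$. In particular,
\[
\int_{Y_S}\psi_I(f)=\tau_I(f)\qquad(f\in\CR).
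\]
Replacing $c$ by $u\cdot c$ applies $u$ to the sum, which does not change its constant term. So the Poincar\'e pairing on $H^*(Y_S)$ is $W$-invariant. By averaging, its restriction to $H^*(Y_S)^W=\psi_I(\CR)$ is non-degenerate. It follows that $\psi_I(f)=0$ if and only if $\tau_I(fg)=0$ for all $g\in\CR$. By Proposition \ref{duality}, this means that $f\in\fa(I)$.
\end{proof}

\end{document}
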